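\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ret}{\operatorname{Ret}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Retractability, $p$-nilpotency and unique products]
{Short proofs on retractability, $p$-nilpotency of skew braces and unique products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Baxter equation, multipermutation solution, skew brace,
$p$-nilpotency, crystallographic group, unique product property}

\begin{document}

\begin{abstract}
Acri, Lutowski and Vendramin proved that a finite skew brace of nilpotent type
is right $p$-nilpotent if its multiplicative group has an abelian normal Sylow
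$p$-subgroup. We deduce this in a few lines from one identity and the
nilpotency of finite $p$-groups. Their retractability criteria and their
theorem on left $p$-nilpotency follow with the same tools. We also prove,
without a computer and with no bound on the size, that the structure group of
a finite involutive solution to the Yang--Baxter equation has the unique
product property if and only if the solution is a multipermutation solution.
\end{abstract}

\maketitle

\section*{Introduction}

The study of set-theoretic solutions to the Yang--Baxter equation was proposed
by Drinfeld~\cite{Dr}. Such a solution consists of a set $X$ and a bijection
$r$ of $X\times X$ satisfying
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
The foundations of the involutive case were laid by Etingof, Schedler and
Soloviev~\cite{ESS} and by Gateva-Ivanova and Van den Bergh~\cite{GIVdB}. A
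basic problem is to recognize the multipermutation solutions, which collapse
to a point under repeated retraction. In the language of Rump's
braces~\cite{Ru} and of the skew braces of Guarnieri and Vendramin~\cite{GV},
the corresponding property is right nilpotency.

Acri, Lutowski and Vendramin~\cite{ALV} treated this problem one prime at a
time, extending work of Meng, Ballester-Bolinches and
Esteban-Romero~\cite{MBE} on left braces; see~\cite{GDPR} for later variants of
these notions. They proved that a finite skew left brace of nilpotent type is
right $p$-nilpotent whenever its multiplicative group has an abelian normal
Sylow $p$-subgroup~\cite[Theorem 5.8]{ALV}. We regard this as the main theorem
of~\cite{ALV}, since it implies all the Sylow criteria for retractability and
right nilpotency obtained there.

Our first aim is a simpler proof of this theorem. The shortest earlier proof we
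know is the original one. It takes a minimal counterexample $A$, shows that the
socle of the Sylow subgroup $A_p$ is an ideal of $A$, shows that this ideal is
non-zero by means of two results of Ced\'o, Smoktunowicz and
Vendramin~\cite{CSV}, and returns from the quotient through the socle series.
We need none of these steps. We observe that the generators of the series which
defines right $p$-nilpotency are iterated commutators in a finite $p$-group.

A second theme of~\cite{ALV} is the question, raised in~\cite[Section 8]{LV},
of which structure groups have the unique product property. A computer search
for copies of Promislow's group~\cite{Pr} showed that the property fails for
all but eight of the involutive solutions of size at most $8$ that are not
multipermutation solutions~\cite[Theorem 4.7]{ALV}. Building on that
computation, Dietzel~\cite{Di} settled the remaining eight. We give a direct
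argument that works in every size: the property fails for every finite
involutive solution that is not a multipermutation solution. Our argument does
not use Promislow's group. In particular, it does not recover the finer
information in~\cite[Theorem 4.7]{ALV} on which structure groups contain that
group.

Section~\ref{preliminaries} fixes the notation. In Section~\ref{right} we prove
the main theorem, stated as Theorem~\ref{thm:right}, directly from the
definitions, and we derive the retractability criteria. Section~\ref{left}
applies the same tools to left $p$-nilpotency. Section~\ref{UPP}, which is
independent of Sections~\ref{right} and~\ref{left}, deals with unique products.

\section{Preliminaries}
\label{preliminaries}

\subsection{Skew left braces}

A \emph{skew left brace} is a set $A$ with two group operations related by
$a\circ(b+c)=a\circ b-a+a\circ c$; see~\cite{GV}. The inverse of $a$ in
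$(A,\circ)$ is denoted by $a'$. The formula $\lambda_a(b)=-a+a\circ b$ defines
a homomorphism $\lambda\colon(A,\circ)\to\Aut(A,+)$. We put
\[
a*b=\lambda_a(b)-b=-a+a\circ b-b,\qquad [a,b]_+=a+b-a-b.
\]
For subsets $X$ and $Y$, the additive subgroup generated by all $x*y$ with
$x\in X$ and $y\in Y$ is denoted by $X*Y$. One calls $A$ a \emph{left brace} if
$(A,+)$ is abelian, and \emph{of nilpotent type} if $(A,+)$ is nilpotent.

An \emph{ideal} is a $\lambda$-invariant normal subgroup of both groups. Let
$A^{(1)}=A$ and $A^{(n+1)}=A^{(n)}*A$. These form a descending chain of
ideals~\cite{Ru,CSV}, and $A$ is \emph{right nilpotent} if the chain reaches
$0$.

Let $A$ be finite of nilpotent type and let $p$ be a prime. Then $(A,+)$ is the
direct product of its Sylow $p$-subgroup $A_p$ and its Hall $p'$-subgroup
$A_{p'}$. Both factors are characteristic, hence $\lambda$-invariant, hence
closed under $a\circ b=a+\lambda_a(b)$. So they are also a Sylow $p$-subgroup
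and a Hall $p'$-subgroup of $(A,\circ)$.

\subsection{Involutive solutions}

Write $r(x,y)=(\sigma_x(y),\tau_y(x))$. Solutions are assumed to be
non-degenerate, that is, all $\sigma_x$ and $\tau_x$ are bijective. Let $(X,r)$
be finite and \emph{involutive}, that is, $r^2=\id$. Identifying $x$ and $y$
when $\sigma_x=\sigma_y$ gives a solution $\Ret(X,r)$. One calls $(X,r)$ a
\emph{multipermutation solution} if some iterate $\Ret^m(X,r)$ has a single
element.

The \emph{structure group} $G=G(X,r)$ is generated by $X$, subject to
$x\circ y=\sigma_x(y)\circ\tau_y(x)$. We use its standard
description~\cite{ESS,Ru,GV}: it is the multiplicative group of a left brace
whose additive group is the free abelian group $\Z^X$, and
$\lambda_x(y)=\sigma_x(y)$ for $x,y\in X$. Thus every $\lambda_a$ permutes the
basis $X$. The kernel of $\lambda$ is an ideal, and $G/\ker\lambda$ is a finite
left brace with multiplicative group isomorphic to
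$\mathcal{G}(X,r)=\langle\sigma_x:x\in X\rangle$.

The next fact is well known, see~\cite{GI}. It is needed only to translate
results into the language of solutions.

\begin{lem}
\label{lem:MP}
If the left brace $G=G(X,r)$ is right nilpotent, then $(X,r)$ is a
multipermutation solution.
\end{lem}

\begin{proof}
Write $x\sim_k y$ if $x,y\in X$ have the same image in $\Ret^k(X,r)$. Then
$x\sim_{k+1}y$ if and only if $\sigma_x(z)\sim_k\sigma_y(z)$ for all $z\in X$.
Let $G^{(m+1)}=0$. We show that $x-y\in G^{(m+1-k)}$ implies $x\sim_k y$ for
$0\leq k\leq m$; the case $k=m$ is the lemma. The case $k=0$ is clear. If $k<m$
and $x-y$ lies in the ideal $G^{(m-k)}$, then $x=u\circ y$ with
$u\in G^{(m-k)}$. Hence
$\sigma_x(z)-\sigma_y(z)=u*\sigma_y(z)\in G^{(m+1-k)}$ for all $z$, and
$x\sim_{k+1}y$ by induction.
\end{proof}

\section{Right $p$-nilpotency}
\label{right}

Let $A$ be a finite skew left brace of nilpotent type. Put $R_0(A_p,A)=A_p$,
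and let $R_{n+1}(A_p,A)$ be the additive subgroup generated by all $x*a$ and
$[x,a]_+$ with $x\in R_n(A_p,A)$ and $a\in A$. As in~\cite{ALV}, $A$ is
\emph{right $p$-nilpotent} if $R_n(A_p,A)=0$ for some $n\geq1$. The following
is~\cite[Theorem 5.8]{ALV}; for left braces it is due to~\cite{MBE}.

\begin{thm}
\label{thm:right}
Let $A$ be a finite skew left brace of nilpotent type and let $p$ be a prime.
Suppose that a Sylow $p$-subgroup of $(A,\circ)$ is normal and abelian. Then
$A$ is right $p$-nilpotent.
\end{thm}

Since $x\circ a=a\circ(a'\circ x\circ a)=a+\lambda_a(a'\circ x\circ a)$, we
have, for all $x,a\in A$,
\begin{equation}
\label{eq:key}
x*a=-x+a+\lambda_a(a'\circ x\circ a)-a.
\end{equation}
We use this identity once for normality and once for commutativity.

\begin{lem}
\label{lem:normal}
Let $A$ be a finite skew left brace of nilpotent type, and let $B,C$ be
$A_p,A_{p'}$ in either order. Then $x*(b+c)=x*b+x*c$ for $x\in A$, $b\in B$ and
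$c\in C$. Moreover, $B$ is normal in $(A,\circ)$ if and only if $B*C=0$.
\end{lem}

\begin{proof}
We have $x*(b+c)=\lambda_x(b)+x*c-b=x*b+x*c$, because $x*c\in C$ commutes
additively with $b$. Now let $x\in B$ and $a=b+c$. As $B$ is
$\lambda$-invariant and normal in $(A,+)$, \eqref{eq:key} shows that
$a'\circ x\circ a\in B$ if and only if $x*a\in B$. Since $x*b\in B$ and
$x*c\in C$, this happens if and only if $x*c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
Consider the finite $p$-group
\begin{equation}
\label{eq:W}
W=(A_p,+)\rtimes(A_p,\circ),\qquad (x,a)(y,b)=(x+\lambda_a(y),a\circ b),
\end{equation}
and identify $x\in A_p$ with $(x,0)$. Let $x\in A_p$ and $a=b+c$, where
$b\in A_p$ and $c\in A_{p'}$. By hypothesis, $A_p$ is an abelian normal
subgroup of $(A,\circ)$. Normality gives $x*a=x*b$ by Lemma~\ref{lem:normal},
and commutativity gives $b'\circ x\circ b=x$. Using~\eqref{eq:key} in the first
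line, we obtain
\begin{alignat*}{2}
x*a&=-x+\bigl(b+\lambda_b(x)-b\bigr)&&=x^{-1}\,(b,b)\,x\,(b,b)^{-1},\\
[x,a]_+&=x+b-x-b&&=x\,(b,0)\,x^{-1}\,(b,0)^{-1}.
\end{alignat*}
Both elements lie in $A_p$ and are commutators of $x^{\pm1}$ with an element
of $W$. By induction on $n$,
\[
R_n(A_p,A)\subseteq A_p\cap\gamma_{n+1}(W),
\]
where $W=\gamma_1(W)\supseteq\gamma_2(W)\supseteq\cdots$ is the lower central
series. A finite $p$-group is nilpotent, so $R_n(A_p,A)=0$ for large $n$.
\end{proof}

The group $W$ is a familiar tool, see~\cite{CSV,BE,BFPT}
and~\cite[Section 6]{ALV}. Usually one reads $x*b$ as the commutator of $(0,x)$
and $(b,0)$, which controls iteration in the second variable. The point above
is that $x*b$ is also a commutator with $x$ in the normal factor, and this
controls iteration in the first variable. The map $x\mapsto b+\lambda_b(x)-b$
is the $\lambda$-map of the opposite skew brace of Koch and Truman~\cite{KT}.

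\begin{rem}
The proof also gives a bound: $R_n(A_p,A)=0$ as soon as $n$ is at least the
nilpotency class of $W$.
\end{rem}

\subsection{Applications to retractability}

A finite group has the \emph{Sylow tower property} if it has a normal series
whose factors are isomorphic to its Sylow subgroups. This property passes to
quotients. It holds for groups with cyclic Sylow subgroups, since these are
supersolvable. The next two results therefore contain Theorems 2.5 and 2.8 and
Corollaries 5.11 and 5.14 of~\cite{ALV}.

\begin{cor}
\label{cor:tower}
A finite skew left brace $A$ of nilpotent type is right nilpotent if
$(A,\circ)$ has abelian Sylow subgroups and the Sylow tower property.
\end{cor}

\begin{proof}
Let $A\neq0$. Some $A_p\neq0$ is normal in $(A,\circ)$, so it is an ideal. By
induction on $|A|$, the quotient $A/A_p$ is right nilpotent, that is,
$A^{(m)}\subseteq A_p$ for some $m$. Then $A^{(m+n)}\subseteq R_n(A_p,A)$,
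which is zero for large $n$.
\end{proof}

\begin{cor}
A finite involutive solution $(X,r)$ is a multipermutation solution if
$\mathcal{G}(X,r)$ has abelian Sylow subgroups and the Sylow tower property.
\end{cor}

\begin{proof}
Let $G=G(X,r)$. Corollary~\ref{cor:tower}, applied to $G/\ker\lambda$, gives
$G^{(m)}\subseteq\ker\lambda$ for some $m$. Hence $G^{(m+1)}=0$ and
Lemma~\ref{lem:MP} applies.
\end{proof}

\section{Left $p$-nilpotency}
\label{left}

Let $A$ be a finite skew left brace of nilpotent type. Put $L_0=A_p$ and
$L_{n+1}=A*L_n\subseteq A_p$. Then $A$ is \emph{left $p$-nilpotent} if $L_n=0$
for some $n\geq1$. Lemma~\ref{lem:normal} also shortens the proof
of~\cite[Theorem 6.4]{ALV}, whose outline we keep.

\begin{thm}
For a finite skew left brace $A$ of nilpotent type, the following conditions
are equivalent:
\begin{enumerate}
\item $A$ is left $p$-nilpotent.
\item $A_{p'}*A_p=0$.
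\item $(A,\circ)$ has a normal Hall $p'$-subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
A normal Hall $p'$-subgroup of $(A,\circ)$ must equal $A_{p'}$, so (2) and (3)
are equivalent by Lemma~\ref{lem:normal}.

Assume (2). Write $a\in A$ as $b\circ c$ with $b\in A_p$ and $c\in A_{p'}$. For
$x\in A_p$ we get $a*x=\lambda_b(x)-x=(0,b)\,x\,(0,b)^{-1}x^{-1}$ in the
$p$-group $W$ of~\eqref{eq:W}. Hence $L_n\subseteq\gamma_{n+1}(W)$, which gives
(1).

Assume (1), say $L_n=0$. Let $c\in A_{p'}$ and $m=|A_{p'}|$. Suppose that
$\lambda_c$ fixes $L_{k+1}$ pointwise, and let $x\in L_k$. Then
$\lambda_c(x)=y+x$ with $y=c*x\in L_{k+1}$, so $x=\lambda_c^m(x)=my+x$. As
$p\nmid m$, we get $y=0$. Thus $\lambda_c$ fixes $L_k$ pointwise. Descending
from $L_n$ to $L_0$ gives (2).
\end{proof}

\section{The unique product property}
\label{UPP}

Let $E$ and $F$ be finite non-empty subsets of a group $\Gamma$. A \emph{unique
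product} of $(E,F)$ is an element that equals $ef$ for exactly one pair
$(e,f)\in E\times F$. The group has the \emph{unique product property} if every
such pair $(E,F)$ has a unique product. If $E$ and $F$ are the supports of
$\alpha,\beta\in\Z[\Gamma]$, then every unique product of $(E,F)$ lies in the
support of $\alpha\beta$. In particular, the property implies that $\Z[\Gamma]$
is a domain.

\subsection{Crystallographic groups}

Let $V$ be a euclidean vector space of dimension $d\geq1$. We write an isometry
of $V$ as $g(v)=\bar gv+g(0)$, with $\bar g$ orthogonal. A group $\Gamma$ of
isometries is \emph{crystallographic} if its \emph{point group}
$H=\{\bar g:g\in\Gamma\}$ is finite and its translations form a lattice
$\Lambda$ of rank $d$.

For such a group put $\|g\|=|g(0)|$, so that $\|g_1g_2\|\leq\|g_1\|+\|g_2\|$.
For each $h\in H$, the points $g(0)$ with $\bar g=h$ form a coset of $\Lambda$.
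Hence the balls $B_R=\{g\in\Gamma:\|g\|\leq R\}$ are finite, and there is a
constant $D>0$ such that
\begin{equation}
\label{eq:D}
\#\{g\in\Gamma:\bar g=h,\ |g(0)-v|\leq D\}\geq2
\quad\text{for all $h\in H$ and $v\in V$.}
\end{equation}

Kionke and Raimbault~\cite[Section 3]{KR} used large balls to show that the
groups in the next theorem are not diffuse. Diffuse groups have the unique
product property, so the theorem strengthens their result.

\begin{thm}
\label{thm:cryst}
Let $\Gamma$ be a crystallographic group whose point group $H$ fixes no
non-zero vector. Then $\Gamma$ does not have the unique product property.
\end{thm}

We shall construct sets $E$ and $F$ whose unique products stay in a fixed ball,
while $EF$ reaches far in every direction, up to the action of $H$. Multiplying
by large balls then removes the remaining unique products. The first lemma is
standard.

\begin{lem}
\label{lem:central}
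Let $\Gamma$ be crystallographic and suppose that $\Z[\Gamma]$ is a domain. For
every non-zero $s\in\Z[\Gamma]$ there is $\tilde s\in\Z[\Gamma]$ such that
$s\tilde s$ is central and non-zero.
\end{lem}

\begin{proof}
The ring $\Z[\Gamma]$ is a free right module of finite rank over the
commutative domain $\Z[\Lambda]$. So there is a non-trivial relation
$\sum_{j\geq0}s^jq_j=0$ with $q_j\in\Z[\Lambda]$. After cancelling a power of
$s$ we may assume that $q_0\neq0$, and the relation shows that
$q_0\in s\Z[\Gamma]$. Conjugation in $\Gamma$ induces an action of $H$ on
$\Z[\Lambda]$. The product $\prod_{h\in H}h(q_0)$ is non-zero and lies in
$s\Z[\Gamma]$. It is $H$-invariant, hence central.
\end{proof}

\begin{lem}
\label{lem:sets}
Let $\Gamma$ be as in Theorem~\ref{thm:cryst} and suppose that $\Z[\Gamma]$ is
a domain. There is $\rho\geq0$ such that, for every $K>0$, there are finite
non-empty sets $E,F\subseteq\Gamma$ with the following properties:
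\begin{enumerate}
\item Every unique product of $(E,F)$ lies in $B_\rho$.
\item For every unit vector $u\in V$ there are $c\in EF$ and $h\in H$ with
$\langle u,h\,c(0)\rangle\geq K$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a finite set $T=T^{-1}\subseteq\Gamma$ that maps onto $H$, and let
$s=\sum_{g\in T}g$. Let $z=s\tilde s$ be central and non-zero, as in
Lemma~\ref{lem:central}. Choose $\rho$ such that $B_\rho$ contains the support
of $z^{2d}$.

Let $v_1,\dots,v_d$ be a basis of $\Lambda$, let $N$ be a positive integer, and
let $t_i\in\Gamma$ be the translation by $Nv_i$. Define $E$ and $F$ as the
supports of
\[
\alpha=(st_1s)\cdots(st_ds)
\quad\text{and}\quad
\beta=(\tilde st_d^{-1}\tilde s)\cdots(\tilde st_1^{-1}\tilde s).
\]
Since $z$ is central, $(st_is)(\tilde st_i^{-1}\tilde s)=z^2$. Thus
$\alpha\beta=z^{2d}\neq0$. So $E$ and $F$ are non-empty and (1) holds, whatever
the value of $N$.

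It remains to choose $N$. For $v\in V$, the vector $\sum_{h\in H}hv$ is fixed
by $H$, so it is zero. Hence $\max_{h\in H}\langle u,hv\rangle\geq0$ for every
$u$, and equality forces $\langle u,v\rangle=0$. The continuous function
\[
\varphi(u)=\sum_{i=1}^d\max_{h\in H}\langle u,hv_i\rangle
\]
is therefore positive on the unit sphere. By compactness we can take $N$ such
that $N\varphi\geq K$ on this sphere.

The coefficients of $s$ are positive on $T$, so nothing cancels in $\alpha$.
Thus $E$ contains $(g_1t_1g_1^{-1})\cdots(g_dt_dg_d^{-1})$ for all $g_i\in T$.
In other words, $E$ contains the translation by $N\sum_ih_iv_i$ for all
$h_1,\dots,h_d\in H$. Given a unit vector $u$, take any $f\in F$ and choose
$h\in H$ with $\langle u,hf(0)\rangle\geq0$. Then choose each $h_i$ to maximize
$\langle u,hh_iv_i\rangle$, and let $e\in E$ be the corresponding translation.
The element $c=ef$ satisfies
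\[
\langle u,h\,c(0)\rangle=N\varphi(u)+\langle u,hf(0)\rangle\geq K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cryst}]
Suppose that $\Gamma$ has the unique product property. Then $\Z[\Gamma]$ is a
domain. Take $\rho$, $E$ and $F$ from Lemma~\ref{lem:sets}, with
$K=\rho+2D+1$. Choose $M$ with $EF\subseteq B_M$, and put
\[
R=K+M^2,\qquad Q=2R+\rho-K=2(R-D)-1.
\]
Note that $Q\geq K$ and $Q\geq M^2$.

Let $g$ be a unique product of $(B_RE,FB_R)$. Write $g=(x_0e_0)(f_0y_0)$ with
$x_0,y_0\in B_R$, $e_0\in E$ and $f_0\in F$. A second factorization of $e_0f_0$
would give a second factorization of $g$. So $e_0f_0$ is a unique product of
$(E,F)$, and $v=g(0)$ satisfies $|v|\leq2R+\rho$. Thus $-Q\leq|v|-K\leq Q$.

Write $v=|v|u$ with $u$ a unit vector. Take $c=ef\in EF$ and $h\in H$ as in
Lemma~\ref{lem:sets}(2), and put $w=h\,c(0)$. Then
\[
|v-w|^2\leq|v|^2-2K|v|+M^2\leq Q^2+M^2\leq(Q+1)^2.
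\]
So the vector $m=\frac12(v-w)$ has length at most $R-D$.

By~\eqref{eq:D} there are two elements $x\in\Gamma$ with $\bar x=h$ and
$|x(0)-m|\leq D$. For each of them $\|x\|\leq R$. Since $xc$ is an isometry,
$y=(xc)^{-1}g$ satisfies
\[
\|y\|=|g(0)-(xc)(0)|=|v-w-x(0)|=|2m-x(0)|\leq|m|+D\leq R.
\]
The two choices of $x$ thus give two different factorizations $g=(xe)(fy)$ with
$xe\in B_RE$ and $fy\in FB_R$, a contradiction.
\end{proof}

\subsection{Applications to structure groups}

For $|X|\leq8$, the following result combines the computations of~\cite{ALV}
with the work of Dietzel, see~\cite[Theorem 3.6]{Di}. The passage to a term of
the series $G^{(k)}$ follows the treatment of left orderability by Bachiller,
Ced\'o and Vendramin~\cite{BCV}.

\begin{thm}
\label{thm:UPP}
Let $(X,r)$ be a finite involutive solution. Then $G(X,r)$ has the unique
product property if and only if $(X,r)$ is a multipermutation solution.
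\end{thm}

\begin{proof}
One direction is known: the structure group of a finite involutive
multipermutation solution is poly-$\Z$ by~\cite[Proposition 4.2]{JO}. It is
therefore left orderable and has the unique product property.

Suppose that $(X,r)$ is not a multipermutation solution, and let $G=G(X,r)$. By
Lemma~\ref{lem:MP}, every $G^{(k)}$ is non-zero. The real spans of these ideals
in $\R^X$ form a descending chain. So, for some $k$, the ideals $G^{(k)}$ and
$G^{(k+1)}$ span the same subspace $V\neq0$. Each $\lambda_a$ permutes the basis
$X$, hence is orthogonal for the standard inner product, and it preserves $V$.
Thus $\Gamma=(G^{(k)},\circ)$ acts on $V$ by the isometries
\[
v\mapsto a+\lambda_a(v),\qquad a\in\Gamma.
\]
The action is faithful because $a$ sends $0$ to $a$, and the point group is
finite. The orbit of $0$ is the lattice $(G^{(k)},+)$, and it is a finite union
of cosets of the group of translations in $\Gamma$. So these translations form
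a lattice of full rank in $V$, and $\Gamma$ is crystallographic.

Let $u\in V$ be fixed by the point group. For $a\in G^{(k)}$ and $b\in G$,
\[
\langle u,a*b\rangle=\langle u,\lambda_a(b)\rangle-\langle u,b\rangle=0.
\]
These elements $a*b$ generate $G^{(k+1)}$, so they span $V$, and $u=0$. By
Theorem~\ref{thm:cryst}, the subgroup $\Gamma$ of $G$ does not have the unique
product property. Hence neither does $G$.
\end{proof}

\end{document}
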